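\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\al}{\alpha}
\newcommand{\bb}{\beta}
\newcommand{\te}{\theta}
\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\vol}{\mathrm{Vol}(\theta)}

\begin{document}

\title{A short proof of Busemann convexity in big cohomology classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\te$ represent a big cohomology class. We express the distance $d_p(u,v)$ on $\E^p(X,\te)$ as an integral of the distances $d_1(u,v\pm\tau)$ over constants $\tau$. Busemann convexity of $d_p$, a theorem of Chen--Cheng in K\"ahler classes and of Gupta in big classes, then follows from the elementary case $p=1$ by a change of variables.

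The same formula gives new proofs of Gupta's other results on $d_p$: the Lidskii type inequality, the fact that finite $p$-energy rays form a complete geodesic metric space, and the description of these rays by test curves.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The metric study of the space of K\"ahler potentials on a compact K\"ahler manifold $X$ grew out of the search for canonical metrics. Darvas \cite{Dar15} introduced $L^p$ Finsler metrics on this space and identified their completions with the finite energy classes. For a big class $\{\te\}$, the metric $d_1$ on $\E^1(X,\te)$ was constructed by Darvas--Di Nezza--Lu \cite{DDL18b}. The metrics $d_p$ on $\E^p(X,\te)$ were constructed by Di Nezza--Lu \cite{DL20a} when the class is also nef, and by Gupta \cite{Gup25} in general.

In \cite{Gup24}, Gupta proved four theorems about these metrics, and we give a new proof of each. Throughout, $\te$ is a smooth closed real $(1,1)$-form whose class is big, and $1\le p<\infty$. The first theorem is an inequality of Lidskii type, which in K\"ahler classes is due to \cite{DLR20,DL20b}.

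\begin{thm}\label{thm:lidskii}
For $u\ge v\ge w$ in $\E^p(X,\te)$, we have $d_p^p(u,v)+d_p^p(v,w)\le d_p^p(u,w)$.
\end{thm}

The second, Busemann convexity, is the main one.

\begin{thm}\label{thm:busemann}
Any two weak geodesics $[0,1]\ni t\mapsto u_t,v_t\in\E^p(X,\te)$ satisfy
\[
d_p(u_t,v_t)\le(1-t)\,d_p(u_0,v_0)+t\,d_p(u_1,v_1).
\]
\end{thm}

For $p=1$ there is a proof of a few lines, by Berman--Darvas--Lu \cite[Proposition 5.1]{BDL17}. For $p>1$ the proofs known to us are much longer. In K\"ahler classes the result is \cite[Theorem 1.5]{CC18}, which rests on a computation along families of $\varepsilon$-geodesics, as does its generalization by Lempert \cite{Lem20}. In \cite{Gup24} the K\"ahler result is carried to big and nef classes using $C^{1,\bar1}$ regularity and a contraction property. It is then carried to analytic singularity types by resolution of singularities, and finally to big classes by Demailly approximation.

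We show that the case $p>1$ is a formal consequence of the case $p=1$. The reason is the identity
\begin{equation}\label{eq:intro}
d_p^p(u,v)=p(p-1)\int_0^\infty\tau^{p-2}\left(\frac{d_1(u,v+\tau)+d_1(u,v-\tau)}{2}-\tau\vol\right)d\tau,\qquad p>1.
\end{equation}
Adding an affine function of $t$ to a weak geodesic gives another weak geodesic. So, by the case $p=1$, the bracket for the pair $(u_t,v_t)$ is jointly convex in $(t,\tau)$. Rescaling $\tau$ and integrating gives Theorem~\ref{thm:busemann}. The whole argument consists of Theorem~\ref{thm:formula} and Section~\ref{sec:busemann}. It stays in the class $\{\te\}$, and it reproves the theorem of Chen--Cheng instead of using it. We take the metric $d_p$ itself from \cite{Gup25}, and use only the basic properties listed in Theorem~\ref{thm:dp}. No result of \cite{Gup24} is used.

Let $\cR^p_u$ be the set of geodesic rays in $\E^p(X,\te)$ that start at $u\in\E^p(X,\te)$. It carries the chordal distance
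\[
d_p^c(\{u^0_t\}_t,\{u^1_t\}_t)=\lim_{t\to\infty}\frac{d_p(u^0_t,u^1_t)}{t}.
\]

\begin{thm}\label{thm:rays}
For every $u\in\E^p(X,\te)$, the metric space $(\cR^p_u,d_p^c)$ is complete and geodesic.
\end{thm}

The proofs in \cite{DL20b} (K\"ahler classes) and \cite{Gup24} use uniform convexity when $p>1$, and reach $p=1$ by approximating rays. We keep their candidate for the geodesic joining two rays, but prove its convergence directly in $d_1$. This treats all exponents and all base points together, without uniform convexity.

\subsection{Ross--Witt Nystr\"om correspondence}
To a geodesic ray $\{u_t\}_t$ starting at $V_\te$, one attaches the test curve $\hat u_\tau=\inf_{t>0}(u_t-t\tau)$ and the number $\tau^+_{\hat u}=\inf\{\tau:\hat u_\tau\equiv-\infty\}$; see \cite{RWN14}.

\begin{thm}\label{thm:rwn}
A geodesic ray $\{u_t\}_t$ starting at $V_\te$ lies in $\E^p(X,\te)$ if and only if
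\begin{equation}\label{eq:rwn}
\int_{-\infty}^{\tau^+_{\hat u}}(\tau^+_{\hat u}-\tau)^{p-1}\left(\vol-\int_X\te^n_{\hat u_\tau}\right)d\tau<\infty.
\end{equation}
\end{thm}

Here too, \eqref{eq:intro} reduces the statement to the case $p=1$, which is a theorem of Darvas--Zhang \cite{DZ24}.

\subsection{Related ideas}
We have not found \eqref{eq:intro} in the literature, but its ingredients have precedents. Darvas \cite{Dar15} read the level sets of the speed of a geodesic off the envelopes $P(u,v-\tau)$. Chen--Maclean \cite{CM15} recovered the relative spectrum of two norms from the volumes of their truncations, a method also used by Boucksom--Jonsson \cite{BJ21}. Lempert \cite{Lem22} showed, in K\"ahler classes, that one decreasing function attached to $u,v$ governs all the distances $d_p(u,v)$. Passing from $L^1$ to $L^p$ estimates through the functions $(|x|-\tau)_+$ is a classical device of nonlinear interpolation \cite{BS73,BC91}.

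\subsection*{Organization}
Section~\ref{sec:prelim} collects the results we quote, and Section~\ref{sec:formula} proves \eqref{eq:intro}. Sections~\ref{sec:lidskii}, \ref{sec:busemann}, \ref{sec:rays} and \ref{sec:rwn} prove Theorems~\ref{thm:lidskii}, \ref{thm:busemann}, \ref{thm:rays} and \ref{thm:rwn}, in that order.

\section{Preliminaries}\label{sec:prelim}

\subsection{Pluripotential theory}
Let $n=\dim X$. We write $V_\te$ for the largest nonpositive $\te$-psh function, $\te_u^n$ for the non-pluripolar Monge--Amp\`ere measure of \cite{BEGZ10}, and $\vol=\int_X\te^n_{V_\te}$. The space $\E^p=\E^p(X,\te)$ consists of the $u\in\PSH(X,\te)$ with $\int_X\te_u^n=\vol$ and $\int_X|u-V_\te|^p\te_u^n<\infty$. The Monge--Amp\`ere energy of $u\in\E^1$ is
\[
I(u)=\frac1{n+1}\sum_{k=0}^n\int_X(u-V_\te)\,\te_u^k\wedge\te_{V_\te}^{n-k}.
\]
It is nondecreasing and continuous along decreasing sequences, and $I(u+c)=I(u)+c\vol$ for $c\in\R$.

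For an upper semicontinuous function $f$, let $P(f)$ be the largest $\te$-psh function below $f$, and put $P(u,v)=P(\min(u,v))$. If $u,v\in\E^1$, then $P(u,v)\in\E^1$ by \cite[Theorem 2.10]{DDL18a}.

\subsection{Weak geodesics and rays}
A path $(0,1)\ni t\mapsto v_t\in\PSH(X,\te)$ is a subgeodesic if $(z,x)\mapsto v_{\operatorname{Re}z}(x)$ is psh with respect to the pullback of $\te$. The weak geodesic $u_t$ joining $u_0$ and $u_1$ is the supremum of the subgeodesics whose limits at $0$ and $1$ are at most $u_0$ and $u_1$. It is convex in $t$. Other intervals are treated by an affine change of parameter. Three facts follow at once from the definition.
\begin{itemize}
\item Constant paths are weak geodesics.
\item Lowering the endpoints lowers the weak geodesic (the comparison principle).
\item If $u_t$ is a weak geodesic and $\ell:\R\to\R$ is affine, then $u_t+\ell(t)$ is a weak geodesic.
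\end{itemize}

A geodesic ray starting at $u$ is a path $(0,\infty)\ni t\mapsto u_t\in\PSH(X,\te)$ that is a weak geodesic on each compact subinterval, tends to $u$ in $L^1$ as $t\to0$, and satisfies $u_t\le u+Ct$ for some $C$. We set $u_0=u$. The ray belongs to $\cR^p_u$ if all the $u_t$ lie in $\E^p$.

\subsection{The metrics $d_1$ and $d_p$}

\begin{thm}[{\cite[Theorem 1.1 and Section 3]{DDL18b}}]\label{thm:d1}
The formula
\[
d_1(u,v)=I(u)+I(v)-2I(P(u,v))
\]
defines a complete metric on $\E^1$. Weak geodesics with endpoints in $\E^1$ are $d_1$-geodesics of constant speed, and $I$ is affine along them. Convergence in $d_1$ implies convergence in $L^1$, and $\sup_Xu\le C(1+d_1(V_\te,u))$ for a constant $C$ independent of $u$.
\end{thm}

In particular, the restriction of a weak geodesic in $\E^1$ to a subinterval is a weak geodesic. Indeed, it lies below the weak geodesic with the same endpoints and has the same energy, so their $d_1$-distance is zero.

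Let $\cH_\te=\{P(f):f\in C^{1,\bar1}(X)\}$, where $C^{1,\bar1}(X)$ denotes the functions with bounded Laplacian. This set contains $V_\te$ and is stable under adding constants. Every $\te$-psh function is a decreasing limit of elements of $\cH_\te$.

\begin{thm}[{\cite[Theorems 1.1, 4.7, 5.7 and Lemma 5.2]{Gup25}}]\label{thm:dp}
The metric $d_p$ on $\E^p$ is determined by the following two properties.
\begin{enumerate}
\item If $u_0,u_1\in\cH_\te$ are joined by the weak geodesic $u_t$, then $d_p^p(u_0,u_1)=\int_X|\dot u_0|^p\,\te^n_{u_0}$.
\item If $u^j,v^j\in\cH_\te$ decrease to $u,v\in\E^p$, then $d_p(u^j,v^j)\to d_p(u,v)$.
\end{enumerate}
For $p=1$ it is the metric of Theorem~\ref{thm:d1}. It is complete, and weak geodesics with endpoints in $\E^p$ stay in $\E^p$ and are $d_p$-geodesics of constant speed.
\end{thm}

H\"older's inequality in (1), followed by (2), gives $d_1\le\vol^{1-1/p}d_p$ on $\E^p$.

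\section{A formula for $d_p$}\label{sec:formula}

For $u,v\in\E^1$ and $\tau\ge0$, define
\begin{equation}\label{eq:G}
G_{u,v}(\tau)=\tfrac12\big(d_1(u,v+\tau)+d_1(u,v-\tau)\big)-\tau\vol.
\end{equation}
Put $\delta(u,v)=I(u)-I(P(u,v))\ge0$. Inserting the definition of $d_1$ in \eqref{eq:G} gives
\[
G_{u,v}(\tau)=\delta(u,v+\tau)+\delta(v,u+\tau).
\]
So $G_{u,v}=G_{v,u}\ge0$ and $G_{u,v}(0)=d_1(u,v)$. Moreover,
\begin{equation}\label{eq:ordered}
G_{u,v}(\tau)=I(u)-I(P(u,v+\tau))\qquad\text{if }u\ge v.
\end{equation}
The metric $d_1$ is unchanged when the same constant is added to both arguments. Its triangle inequality therefore gives
\begin{equation}\label{eq:sub}
G_{u,w}(\sigma+\tau)\le G_{u,v}(\sigma)+G_{v,w}(\tau).
\end{equation}
For $p>1$ and $u,v\in\E^1$, set
\[
D_p(u,v)=p(p-1)\int_0^\infty\tau^{p-2}G_{u,v}(\tau)\,d\tau\in[0,\infty].
\]

\begin{thm}\label{thm:formula}
If $p>1$ and $u,v\in\E^p$, then $d_p^p(u,v)=D_p(u,v)$.
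\end{thm}

\begin{proof}
Suppose first that $u,v\in\cH_\te$, and let $u_t$ be the weak geodesic from $u$ to $v$. Then $u_t\pm t\tau$ is the weak geodesic from $u$ to $v\pm\tau$. Theorem~\ref{thm:dp}(1) with exponent $1$ gives $d_1(u,v\pm\tau)=\int_X|\dot u_0\pm\tau|\,\te_u^n$. For real $x$ we have
\[
\tfrac12(|x+\tau|+|x-\tau|)-\tau=(|x|-\tau)_+,\qquad p(p-1)\int_0^\infty\tau^{p-2}(|x|-\tau)_+\,d\tau=|x|^p.
\]
Hence $G_{u,v}(\tau)=\int_X(|\dot u_0|-\tau)_+\,\te^n_u$, and Tonelli's theorem gives
\[
D_p(u,v)=\int_X|\dot u_0|^p\,\te_u^n=d_p^p(u,v).
\]

In general, choose $u^j,v^j\in\cH_\te$ decreasing to $u,v$, and choose $\phi=V_\te+C$ lying above $u^1$ and $v^1$. These sequences converge in $d_1$, so $G_{u^j,v^j}\to G_{u,v}$ and $G_{\phi,u^j}\to G_{\phi,u}$ pointwise. By \eqref{eq:ordered}, the second convergence is increasing. Therefore
\[
D_p(\phi,u)=\lim_jD_p(\phi,u^j)=\lim_jd_p^p(\phi,u^j)=d_p^p(\phi,u)<\infty,
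\]
and likewise for $v$. By \eqref{eq:sub},
\[
G_{u^j,v^j}(2\tau)\le G_{\phi,u^j}(\tau)+G_{\phi,v^j}(\tau)\le G_{\phi,u}(\tau)+G_{\phi,v}(\tau).
\]
So dominated convergence applies, and $D_p(u,v)=\lim_jD_p(u^j,v^j)=\lim_jd_p^p(u^j,v^j)=d_p^p(u,v)$.
\end{proof}

\section{Lidskii type inequality}\label{sec:lidskii}

Let $f,g,h\in\E^1$. If $f,g\le h$, the inequality $d_1(f,g)\le d_1(f,h)+d_1(h,g)$ can be rewritten as
\begin{equation}\label{eq:super}
I(f)+I(g)\le I(h)+I(P(f,g)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lidskii}]
For $\tau\ge0$, apply \eqref{eq:super} to $f=v$, $g=P(u,w+\tau)$ and $h=P(u,v+\tau)$. Here $P(f,g)=P(v,w+\tau)$, so by \eqref{eq:ordered} the result is
\[
G_{u,v}(\tau)+G_{v,w}(\tau)\le G_{u,w}(\tau).
\]
For $p=1$, take $\tau=0$. For $p>1$, integrate against $p(p-1)\tau^{p-2}d\tau$ and use Theorem~\ref{thm:formula}.
\end{proof}

The following consequence is needed only in Sections~\ref{sec:rays} and \ref{sec:rwn}.

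\begin{cor}\label{cor:member}
Let $p>1$, $v\in\E^p$ and $w\in\E^1$. If $D_p(v,w)<\infty$, then $w\in\E^p$.
\end{cor}

\begin{proof}
Choose $\phi=V_\te+C\ge w$. By \eqref{eq:sub} and Theorem~\ref{thm:formula}, $D_p(\phi,w)<\infty$. The potentials $w^j=\max(w,\phi-j)$ lie in $\E^p$ and decrease to $w$. By \eqref{eq:ordered}, the numbers $d_p^p(\phi,w^j)$ increase and are bounded by $D_p(\phi,w)$. Theorem~\ref{thm:lidskii}, applied to $\phi\ge w^j\ge w^k$, now shows that $(w^j)$ is $d_p$-Cauchy. Its limit in $\E^p$ is also its $d_1$-limit, which is $w$.
\end{proof}

\section{Busemann convexity of $\E^p(X,\te)$}\label{sec:busemann}

\subsection{The case $p=1$}
The argument is that of \cite[Proposition 5.1]{BDL17}.

\begin{lem}\label{lem:p1}
Any two weak geodesics $[0,1]\ni t\mapsto u_t,v_t\in\E^1$ satisfy
\begin{align}
I(P(u_t,v_t))&\ge(1-t)\,I(P(u_0,v_0))+t\,I(P(u_1,v_1)),\label{eq:concave}\\
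d_1(u_t,v_t)&\le(1-t)\,d_1(u_0,v_0)+t\,d_1(u_1,v_1).\label{eq:p1}
\end{align}
\end{lem}

\begin{proof}
Let $w_t$ be the weak geodesic from $P(u_0,v_0)$ to $P(u_1,v_1)$. By the comparison principle, $w_t$ lies below $u_t$ and $v_t$, hence below $P(u_t,v_t)$. Since $I$ is nondecreasing and $I(w_t)$ is affine, \eqref{eq:concave} follows. Since $I(u_t)$ and $I(v_t)$ are affine, \eqref{eq:concave} is equivalent to \eqref{eq:p1}.
\end{proof}

\subsection{The case $p>1$}

\begin{proof}[Proof of Theorem~\ref{thm:busemann}]
By Lemma~\ref{lem:p1} we may assume $p>1$. Let $\sigma,\tau\ge0$. Apply \eqref{eq:p1} to $u_t$ and each of the two weak geodesics $v_t\pm((1-t)\sigma+t\tau)$, and take the average. By \eqref{eq:G}, this gives
\begin{equation}\label{eq:joint}
G_{u_t,v_t}\big((1-t)\sigma+t\tau\big)\le(1-t)\,G_{u_0,v_0}(\sigma)+t\,G_{u_1,v_1}(\tau).
\end{equation}
Fix numbers $a>d_p(u_0,v_0)$ and $b>d_p(u_1,v_1)$, and let $c=(1-t)a+tb$. Put $\sigma=as$ and $\tau=bs$ in \eqref{eq:joint}, and integrate against $p(p-1)s^{p-2}ds$ over $(0,\infty)$. By Theorem~\ref{thm:formula} and a change of variables,
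\[
\frac{d_p^p(u_t,v_t)}{c^{p-1}}\le(1-t)\frac{d_p^p(u_0,v_0)}{a^{p-1}}+t\,\frac{d_p^p(u_1,v_1)}{b^{p-1}}\le(1-t)a+tb=c.
\]
Thus $d_p(u_t,v_t)\le c$. Now let $a$ and $b$ decrease to $d_p(u_0,v_0)$ and $d_p(u_1,v_1)$.
\end{proof}

\begin{rem}
The same rescaling, applied to \eqref{eq:sub}, proves the triangle inequality for $D_p^{1/p}$. So one could also take \eqref{eq:intro} as the definition of $d_p$.
\end{rem}

\section{Space of geodesic rays}\label{sec:rays}

Fix $u\in\E^p$. We first put the definition of a ray in a form that passes to limits.

\begin{lem}\label{lem:closed}
\begin{enumerate}
\item A pointwise $d_1$-limit of weak geodesics $[0,T]\to\E^1$ is a weak geodesic.
\item A path $[0,\infty)\ni t\mapsto u_t\in\E^p$ with $u_0=u$ belongs to $\cR^p_u$ if and only if it is a weak geodesic on every interval $[0,T]$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:p1}, weak geodesics depend $d_1$-continuously on their endpoints. This proves (1).

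A ray in $\cR^p_u$ has constant $d_1$-speed on $(0,\infty)$, so it has a $d_1$-limit at $0$. This limit agrees with the $L^1$-limit $u$. Applying (1) to the restrictions to $[\varepsilon,T]$, reparametrized by $[0,T]$, shows that the ray is a weak geodesic on $[0,T]$.

Conversely, a path that is a weak geodesic on every $[0,T]$ tends to $u$ in $d_1$, hence in $L^1$, as $t\to0$. By Theorem~\ref{thm:d1}, $\sup_Xu_T\le C(1+T)$. Letting $T\to\infty$ in $u_t\le(1-t/T)u+(t/T)\sup_Xu_T$ gives $u_t\le u+Ct$.
\end{proof}

\begin{lem}\label{lem:complete}
$d_p^c$ is a complete metric on $\cR^p_u$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:busemann}, $d_p(u^0_t,u^1_t)/t$ is nondecreasing in $t$. It is bounded by $d_p(u,u^0_1)+d_p(u,u^1_1)$. So $d_p^c$ is finite and equals $\sup_{t>0}d_p(u^0_t,u^1_t)/t$, which is a metric.

If $\{u^j_t\}_t$ is a Cauchy sequence of rays, then each $u^j_t$ has a $d_p$-limit $u_t$, and $d_p(u^j_t,u_t)/t\to0$ uniformly in $t>0$. By Lemma~\ref{lem:closed}, $\{u_t\}_t\in\cR^p_u$.
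\end{proof}

The next lemma replaces uniform convexity. It is suggested by the formula of Darvas--Rubinstein \cite{DR16} that writes a point $v_\al$ of a weak geodesic as the supremum of the envelopes $m_\tau$ below. It says that a potential lying almost above finitely many $m_\tau$ lies almost above $v_\al$.

\begin{lem}\label{lem:stable}
Let $[0,1]\ni\bb\mapsto v_\bb\in\E^1$ be a weak geodesic. Fix $\al\in[0,1]$, and for $\tau\in\R$ put $m_\tau=P(v_0+\al\tau,\,v_1-(1-\al)\tau)$. Then $m_\tau\le v_\al$. Moreover, for all $\psi\in\E^1$, $\eta>0$ and integers $N\ge1$,
\[
\delta(v_\al,\psi)\le G_{v_0,v_1}(N\eta)+\eta\vol+\sum_{|i|\le N}\delta(m_{i\eta},\psi).
\]
\end{lem}

\begin{proof}
The potential $m_\tau$ lies below both endpoints of the weak geodesic $\bb\mapsto v_\bb+(\al-\bb)\tau$. So it lies below the value at $\bb=\al$, which is $v_\al$.

Let $J(\tau)=I(P(v_0+\tau,v_1))$. This function is nondecreasing, satisfies $J(\tau+\eta)\le J(\tau)+\eta\vol$, and is concave by \eqref{eq:concave}. Put
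\[
z=P(v_\al,\psi),\qquad A_i=v_0+\al i\eta,\qquad B_i=v_1-(1-\al)i\eta,\qquad\epsilon_i=\delta(m_{i\eta},\psi).
\]
Since $m_{i\eta}=P(A_i,B_i)\le v_\al$, we have $I(P(z,m_{i\eta}))=I(m_{i\eta})-\epsilon_i$.

Apply \eqref{eq:super} to $f=P(z,A_{i-1})$, $g=P(z,m_{i\eta})$ and $h=P(z,A_i)$. As $P(f,g)\le P(A_{i-1},B_i)$, we get
\begin{align*}
I(P(z,A_i))-I(P(z,A_{i-1}))&\ge I(P(A_i,B_i))-I(P(A_{i-1},B_i))-\epsilon_i\\
&=J(i\eta)-J(i\eta-\al\eta)-\epsilon_i\\
&\ge\al\big(J(i\eta+\eta)-J(i\eta)\big)-\epsilon_i,
\end{align*}
where the last step uses concavity. Let $R=N\eta$ and sum over $-N<i\le N$. The left side telescopes, and its end terms satisfy
\[
I(P(z,A_N))\le I(z),\qquad I(P(z,A_{-N}))\ge I(m_{-R})-\epsilon_{-N}=J(-R)+(1-\al)R\vol-\epsilon_{-N}.
\]
On the right side, $J(R+\eta)-J(-R+\eta)\ge J(R)-J(-R)-\eta\vol$. Hence
\[
I(z)\ge\al J(R)+(1-\al)\big(J(-R)+R\vol\big)-\eta\vol-\sum_{|i|\le N}\epsilon_i.
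\]
Now $J(R)=I(v_1)-\delta(v_1,v_0+R)$ and $J(-R)+R\vol=I(v_0)-\delta(v_0,v_1+R)$. Subtracting the last display from $I(v_\al)=(1-\al)I(v_0)+\al I(v_1)$ proves the lemma.
\end{proof}

We also need that
\begin{equation}\label{eq:tail}
\lim_{R\to\infty}G_{f,g}(R)=0\qquad\text{for all }f,g\in\E^1.
\end{equation}
If $f,g$ have minimal singularities, then $G_{f,g}(R)=0$ for large $R$. Such potentials are $d_1$-dense, and $|G_{f,g}-G_{f',g'}|\le d_1(f,f')+d_1(g,g')$ by \eqref{eq:G}. This gives \eqref{eq:tail} in general.

\begin{proof}[Proof of Theorem~\ref{thm:rays}]
By Lemma~\ref{lem:complete}, it remains to join two rays $\{u^0_t\}_t,\{u^1_t\}_t\in\cR^p_u$ by a geodesic. Let $L$ be their chordal distance. As in \cite{DL20b,Gup24}, let $[0,1]\ni\al\mapsto v^\al_t$ be the weak geodesic from $u^0_t$ to $u^1_t$, and let $[0,t]\ni l\mapsto w^{\al,t}_l$ be the weak geodesic from $u$ to $v^\al_t$.

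\smallskip
\emph{Step 1: for fixed $\al$ and $l$, the potentials $w^{\al,t}_l$ converge in $d_1$ as $t\to\infty$.}
Let $l\le s\le t$ with $s>0$. Since $I$ is affine along weak geodesics, both $v^\al_s$ and $w^{\al,t}_s$ have energy $(1-\al)I(u^0_s)+\al I(u^1_s)$. So their $d_1$-distance is $2\delta(v^\al_s,w^{\al,t}_s)$, and \eqref{eq:p1} gives
\begin{equation}\label{eq:cauchy}
d_1(w^{\al,s}_l,w^{\al,t}_l)\le\frac{2l}{s}\,\delta(v^\al_s,w^{\al,t}_s).
\end{equation}
For $\tau\in\R$, put
\[
M^\tau_t=P\big(u^0_t+\al t\tau,\ u^1_t-(1-\al)t\tau\big),\qquad e_\tau(t)=\frac{I(M^\tau_t)-I(u)}{t}.
\]
Let $y$ be the weak geodesic on $[0,t]$ from $u$ to $M^\tau_t$. Since $M^\tau_t\le v^\al_t$, the comparison principle gives $y_s\le w^{\al,t}_s$. It also gives $y_s\le M^\tau_s$. Therefore
\[
0\le\delta(M^\tau_s,w^{\al,t}_s)\le I(M^\tau_s)-I(y_s)=s\big(e_\tau(s)-e_\tau(t)\big).
\]
In particular $e_\tau$ is nonincreasing. It is bounded below, because $I(u)-I(P(f,g))\le d_1(u,f)+d_1(u,g)$ for all $f,g\in\E^1$, and rays have constant speed. So $e_\tau$ has a finite limit $e_\tau(\infty)$.

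The rays $u^k_t\pm t\tau$ have constant $d_1$-speed, so $G_{u,u^k_s}(s\tau)=s\,G_{u,u^k_1}(\tau)$ for $k=0,1$. Apply Lemma~\ref{lem:stable} to the geodesic $\bb\mapsto v^\bb_s$, with $\psi=w^{\al,t}_s$ and with step $s\eta$ in place of $\eta$. Bounding its first term by \eqref{eq:sub}, we obtain
\[
\frac{\delta(v^\al_s,w^{\al,t}_s)}{s}\le G_{u,u^0_1}\Big(\frac{N\eta}2\Big)+G_{u,u^1_1}\Big(\frac{N\eta}2\Big)+\eta\vol+\sum_{|i|\le N}\big(e_{i\eta}(s)-e_{i\eta}(\infty)\big).
\]
The right side does not depend on $t$. It can be made arbitrarily small by choosing $\eta$ small, then $N$ large using \eqref{eq:tail}, and then $s$ large. By \eqref{eq:cauchy}, $w^{\al,t}_l$ is $d_1$-Cauchy as $t\to\infty$.

Call the limit $u^\al_l$. For $\al=0,1$ this agrees with the given rays. By Lemma~\ref{lem:closed}(1), $l\mapsto u^\al_l$ is a weak geodesic on every $[0,T]$.

\smallskip
\emph{Step 2: $\al\mapsto\{u^\al_t\}_t$ is a geodesic in $\cR^p_u$.}
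For $\al,\bb\in[0,1]$, Theorem~\ref{thm:busemann} gives
\[
d_p(w^{\al,t}_l,w^{\bb,t}_l)\le\frac lt\,d_p(v^\al_t,v^\bb_t)=\frac lt\,|\al-\bb|\,d_p(u^0_t,u^1_t)\le l\,|\al-\bb|\,L.
\]
We claim that $u^\al_l\in\E^p$ and $d_p(u^\al_l,u^\bb_l)\le l|\al-\bb|L$. For $p=1$, let $t\to\infty$. For $p>1$, the $d_1$-continuity of $G$, Fatou's lemma and Theorem~\ref{thm:formula} give $D_p(u^\al_l,u^\bb_l)\le(l|\al-\bb|L)^p$. Taking $\bb=0$, Corollary~\ref{cor:member} shows that $u^\al_l\in\E^p$. The claim now follows from Theorem~\ref{thm:formula}.

Thus $\{u^\al_t\}_t\in\cR^p_u$, and $d_p^c(\{u^\al_t\}_t,\{u^\bb_t\}_t)\le|\al-\bb|L$. The endpoints are at distance $L$, so the triangle inequality forces equality.
\end{proof}

\section{The Ross--Witt Nystr\"om correspondence}\label{sec:rwn}

A test curve is a family $\R\ni\tau\mapsto\psi_\tau\in\PSH(X,\te)\cup\{-\infty\}$ that is decreasing, concave and upper semicontinuous in $\tau$, equals $-\infty$ for large $\tau$, and increases a.e.\ to $V_\te$ as $\tau\to-\infty$. It is maximal if each $\psi_\tau\not\equiv-\infty$ is the regularized supremum of the nonpositive $\te$-psh functions that are bounded above by $\psi_\tau$ plus a constant. We quote the case $p=1$ of Theorem~\ref{thm:rwn} in the following form.

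\begin{thm}[{\cite[Theorems 3.7 and 3.9]{DZ24}}]\label{thm:dz}
The map $\{u_t\}_t\mapsto\{\hat u_\tau\}_\tau$ is a bijection from geodesic rays starting at $V_\te$ to maximal test curves, with inverse $u_t=\sup_\tau(\hat u_\tau+t\tau)$. The ray lies in $\E^1$ if and only if \eqref{eq:rwn} holds with $p=1$. In that case,
\[
\frac{I(u_t)}t=\tau^+_{\hat u}\vol-\int_{-\infty}^{\tau^+_{\hat u}}\left(\vol-\int_X\te^n_{\hat u_\tau}\right)d\tau.
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:rwn}]
Let $p>1$. Replacing $u_t$ by $u_t-t\tau^+_{\hat u}$, we may assume that $\tau^+_{\hat u}=0$, and then $u_t\le V_\te$. Put $\mu(\sigma)=\vol-\int_X\te^n_{\hat u_\sigma}\in[0,\vol]$. Each of the two conditions in the theorem implies the same condition for $p=1$. So by Theorem~\ref{thm:dz} we may assume that the ray lies in $\E^1$.

Fix $t,\tau>0$. The infimum of a weak geodesic over its parameter is $\te$-psh by Kiselman's minimum principle, so it is the envelope $P$ of the two endpoints (see \cite{DR16} and \cite[Section 2]{Gup25}). Hence
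\[
P(V_\te,u_t+t\tau)=\inf_{0<s<t}(u_s+s\tau)=\sup_{\sigma\le0}(\hat u_{\sigma-\tau}+t\sigma).
\]
The second equality is the identity
\[
\inf_{0<s<t}f(s)=\sup_{\sigma\le0}\,\inf_{s>0}\big(f(s)+\sigma(t-s)\big)
\]
for the convex function $f(s)=u_s(x)+s\tau$. It is trivial when $f\equiv-\infty$, and otherwise the supremum is attained at $\sigma=\min(f'(t^+),0)$.

The family equal to $\hat u_{\sigma-\tau}$ for $\sigma\le0$, and to $-\infty$ for $\sigma>0$, is a maximal test curve. We have just shown that its ray is $t\mapsto P(V_\te,u_t+t\tau)$. So \eqref{eq:ordered} and Theorem~\ref{thm:dz} give
\[
G_{V_\te,u_t}(t\tau)=-I\big(P(V_\te,u_t+t\tau)\big)=t\int_{-\infty}^{-\tau}\mu(\sigma)\,d\sigma.
\]
By Tonelli's theorem,
\[
D_p(V_\te,u_t)=p\,t^p\int_{-\infty}^0(-\sigma)^{p-1}\mu(\sigma)\,d\sigma.
\]
By Theorem~\ref{thm:formula} and Corollary~\ref{cor:member}, the left side is finite exactly when $u_t\in\E^p$.
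\end{proof}

\begin{thebibliography}{BEGZ10}

\bibitem[BC91]{BC91} P. B\'enilan and M. G. Crandall, \emph{Completely accretive operators}, in: Semigroup theory and evolution equations, Lecture Notes in Pure and Appl. Math. 135, Dekker, 1991, 41--75.

\bibitem[BDL17]{BDL17} R. J. Berman, T. Darvas and C. H. Lu, \emph{Convexity of the extended K-energy and the large time behavior of the weak Calabi flow}, Geom. Topol. 21 (2017), 2945--2988.

\bibitem[BEGZ10]{BEGZ10} S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Monge--Amp\`ere equations in big cohomology classes}, Acta Math. 205 (2010), 199--262.

\bibitem[BJ21]{BJ21} S. Boucksom and M. Jonsson, \emph{A non-Archimedean approach to K-stability, I: Metric geometry of spaces of test configurations and valuations}, arXiv:2107.11221.

\bibitem[BS73]{BS73} H. Brezis and W. A. Strauss, \emph{Semi-linear second-order elliptic equations in $L^1$}, J. Math. Soc. Japan 25 (1973), 565--590.

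\bibitem[CC18]{CC18} X. X. Chen and J. Cheng, \emph{On the constant scalar curvature K\"ahler metrics, general automorphism group}, arXiv:1801.05907.

\bibitem[CM15]{CM15} H. Chen and C. Maclean, \emph{Distribution of logarithmic spectra of the equilibrium energy}, Manuscripta Math. 146 (2015); arXiv:1304.5842.

\bibitem[Dar15]{Dar15} T. Darvas, \emph{The Mabuchi geometry of finite energy classes}, Adv. Math. 285 (2015), 182--219.

\bibitem[DDL18a]{DDL18a} T. Darvas, E. Di Nezza and C. H. Lu, \emph{On the singularity type of full mass currents in big cohomology classes}, Compos. Math. 154 (2018), 380--409.

\bibitem[DDL18b]{DDL18b} T. Darvas, E. Di Nezza and C. H. Lu, \emph{$L^1$ metric geometry of big cohomology classes}, Ann. Inst. Fourier 68 (2018), 3053--3086.

\bibitem[DL20]{DL20b} T. Darvas and C. H. Lu, \emph{Geodesic stability, the space of rays and uniform convexity in Mabuchi geometry}, Geom. Topol. 24 (2020), 1907--1967.

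\bibitem[DLR20]{DLR20} T. Darvas, C. H. Lu and Y. A. Rubinstein, \emph{Quantization in geometric pluripotential theory}, Comm. Pure Appl. Math. 73 (2020), 1100--1138.

\bibitem[DNL20]{DL20a} E. Di Nezza and C. H. Lu, \emph{$L^p$ metric geometry of big and nef cohomology classes}, Acta Math. Vietnam. 45 (2020), 53--69.

\bibitem[DR16]{DR16} T. Darvas and Y. A. Rubinstein, \emph{Kiselman's principle, the Dirichlet problem for the Monge--Amp\`ere equation, and rooftop obstacle problems}, J. Math. Soc. Japan 68 (2016), 773--796.

\bibitem[DZ24]{DZ24} T. Darvas and K. Zhang, \emph{Twisted K\"ahler--Einstein metrics in big classes}, Comm. Pure Appl. Math. 77 (2024); arXiv:2208.08324.

\bibitem[Gup24]{Gup24} P. Gupta, \emph{Finite energy geodesic rays in big cohomology classes}, arXiv preprint, June 2024.

\bibitem[Gup25]{Gup25} P. Gupta, \emph{Complete geodesic metrics in big classes}, Trans. Amer. Math. Soc. 378 (2025), 4129--4172. Statement numbers refer to arXiv:2401.01688.

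\bibitem[Lem20]{Lem20} L. Lempert, \emph{The principle of least action in the space of K\"ahler potentials}, arXiv:2009.09949.

\bibitem[Lem22]{Lem22} L. Lempert, \emph{To the geometry of spaces of plurisubharmonic functions on a K\"ahler manifold}, arXiv:2201.12445.

\bibitem[RWN14]{RWN14} J. Ross and D. Witt Nystr\"om, \emph{Analytic test configurations and geodesic rays}, J. Symplectic Geom. 12 (2014), 125--169.

\end{thebibliography}

\end{document}
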